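# Global $\mathcal H_2(t_f)$ Optimality Conditions for a Finite-time Horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sinani and Gugercin showed that an $\mathcal H_2(t_f)$-optimal reduced model with simple poles satisfies tangential Hermite interpolation conditions. We prove converses of this theorem. For MIMO systems with arbitrary pole structure, an optimal model exists and interpolates, and an interpolant that satisfies one explicit inequality is the unique *global* optimum. For SISO relaxation systems, we show on every horizon that each optimal model is an asymptotically stable relaxation system with simple poles. If the product of $t_f$ and the width of the spectrum is at most $(4r-2)/3$, where $r$ is the reduced order, then exactly one interpolant has real poles, and it is the unique optimum. This threshold is sharp up to an absolute constant.

## 1 Introduction

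Large dynamical systems are often simulated only on a bounded interval $[0,t_f]$, and a reduced model then needs to be accurate only there. Consider
$$\dot x=Ax+Bu,\qquad y=Cx,\qquad x(0)=0,$$
with $m$ inputs, $p$ outputs and impulse response $h(t)=Ce^{At}B$. We seek a real model $h_r(t)=C_re^{A_rt}B_r$ of order at most $r$ that minimizes the $\mathcal H_2(t_f)$ error, which is the $L_2(0,t_f)$ norm of $h-h_r$.

Sinani and Gugercin [1] derived interpolatory necessary conditions for this problem, and Goyal and Redmann [2] derived Gramian-based ones. Das, Krishnaswamy and Majhi [3] computed the gradients without assuming that $A_r$ is diagonalizable. The equivalence of the interpolatory and Gramian forms is shown in [3,4]. Dózsa, Angino, Krause and Voigt [5] recently extended interpolatory conditions to reproducing kernel Hilbert spaces. All of these conditions are only necessary. The problem is nonconvex, and they do not tell a global optimum from any other stationary point.

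More is known on the infinite horizon. There, the critical points can be enumerated algebraically for small SISO problems (see [6]), and semidefinite relaxations are available [7]. Uniqueness theorems hold for Stieltjes functions with restricted support [8] and for certain Cauchy transforms when $r$ is large [9]. These results use rational critical equations or Hardy space factorization, and both are lost on a finite horizon.

This paper gives sufficient conditions for global optimality on a finite horizon.

* Theorem 3.3 contains the theorem of [1], removes its assumptions on the poles, and adds a converse for MIMO systems.
* Theorem 4.1 is a SISO converse that uses second derivatives at the interpolation points.
* Theorem 4.2 treats relaxation systems, such as discretized heat equations with collocated input and output. It shows that optimal models preserve this structure. It also determines, up to a constant factor, the range in which interpolation with real poles is both necessary and sufficient.

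Section 2 recalls the necessary conditions. Section 3 treats MIMO systems, Section 4 treats SISO systems, and Section 5 concludes.

## 2 $\mathcal H_2(t_f)$-Optimal Model Reduction: Necessary Conditions

### 2.1 The norm and the error function

For matrix functions on $[0,t_f]$, put
$$\langle u,v\rangle=\int_0^{t_f}\operatorname{tr}(u^\top v)\,dt,\qquad \|u\|^2=\langle u,u\rangle,\qquad \hat u(s)=\int_0^{t_f}u(t)e^{-st}\,dt .$$
Let $\Sigma_r$ be the set of real impulse responses of order (McMillan degree) at most $r$, stable or not. We assume only that $h$ is continuous and that $h\notin\Sigma_r$. A *best approximation* is a global minimizer of $\|h-g\|$ over $g\in\Sigma_r$.

The time-limited transfer functions of [1] are $G=\hat h$ and $G_r=\hat h_r$. We write
$$\mathbf e=h-h_r,\qquad \varepsilon=\|\mathbf e\|,\qquad \Delta=G-G_r=\hat{\mathbf e}.$$
The function $\Delta$ is entire.

### 2.2 Interpolatory conditions

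**Theorem 2.1** ([1]). *Let $h$ have simple poles. Let $h_r=\sum_{k=1}^re^{\lambda_kt}\ell_kr_k^\top$ be a best approximation with distinct poles $\lambda_k$. Then, for each $k$,*
$$\ell_k^\top\Delta(-\lambda_k)=0,\qquad \Delta(-\lambda_k)r_k=0,\qquad \ell_k^\top\Delta'(-\lambda_k)r_k=0.\tag{2.1}$$

## 3 Global $\mathcal H_2(t_f)$ Optimality on a Finite Horizon

### 3.1 Interpolation at poles of arbitrary structure

Let $(A_r,B_r,C_r)$ be a minimal realization of order $r$, and put
$$O(t)=C_re^{A_rt},\qquad R(t)=e^{A_rt}B_r,\qquad S(s)=(sI+A_r^\top)^{-1}.$$

**Definition 3.1.** The order-$r$ model $h_r$ is an *interpolant* if the three functions
$$SC_r^\top\Delta,\qquad \Delta B_r^\top S,\qquad SC_r^\top\Delta B_r^\top S\tag{3.1}$$
are entire.

When the poles are distinct, diagonalizing $A_r$ turns this definition into (2.1). Infinite-horizon conditions for higher-order poles appear in [10].

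**Lemma 3.2.** *The model $h_r$ is an interpolant if and only if*
$$\int_0^{t_f}O^\top\mathbf e\,dt=0,\qquad\int_0^{t_f}\mathbf eR^\top dt=0,\qquad\int_0^{t_f}\!\!\int_0^tO(t-y)^\top\mathbf e(t)R(y)^\top dy\,dt=0.\tag{3.2}$$

*Proof.* Any entire matrix function $Z$ can be written as $(sI+A_r^\top)Z_1+Z_0$, with $Z_1$ entire and $Z_0$ constant. Here $Z_0$ is the sum of the residues of $SZ$. So $SZ$ is entire exactly when this sum vanishes, and the same holds for $ZS$.

The residue sums of $e^{-st}S$ and $e^{-st}SXS$ are, respectively,
$$e^{A_r^\top t}\qquad\text{and}\qquad-\int_0^te^{A_r^\top(t-y)}Xe^{A_r^\top y}dy.$$
Hence the residue sums of the functions (3.1) are, up to sign, the integrals (3.2). The criterion applies directly to the first two functions. Once the first is entire, it applies to the third with $Z=SC_r^\top\Delta B_r^\top$. ∎

### 3.2 A sufficient condition for global optimality

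Set $\tau=t_f/2$. For $g\in L_2(0,t_f)$, define the Hankel operator
$$(\Gamma_gv)(x)=\int_0^\tau g(x+y)v(y)\,dy,\qquad 0\le x\le\tau.$$
Its Hilbert–Schmidt norm satisfies
$$\|\Gamma_g\|_{HS}^2=\int_0^{t_f}\min(t,t_f-t)\,\|g(t)\|_F^2\,dt\le\tau\|g\|^2.\tag{3.3}$$
If $g$ is an impulse response, the rank of $\Gamma_g$ equals the order of $g$, because the Gramians of a minimal realization on $[0,\tau]$ are invertible. Let $\sigma_r>0$ be the $r$th singular value of $\Gamma_{h_r}$. Thus $\sigma_r^2$ is the least eigenvalue of $\int_0^\tau RR^\top\int_0^\tau O^\top O$.

With $\chi(x)=x(\tau-x)$, define on $[0,\tau]$
$$U=\chi\,O\Big(\int_0^\tau\chi\,O^\top O\Big)^{-1},\qquad V=\Big(\int_0^\tau\chi\,RR^\top\Big)^{-1}\chi R,$$
$$\alpha(y)=-\int_{2y}^{t_f}O(t-y)^\top\mathbf e(t)\,dt,\qquad\beta(x)=\int_{2x}^{t_f}\mathbf e(t)R(t-x)^\top dt .$$
Put $M=\int_0^\tau O^\top\beta$ and
$$\Psi(x,y)=U(x)\alpha(y)+\big(\beta(x)-U(x)M\big)V(y),\qquad K=\partial_x\Psi-\partial_y\Psi .$$
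The test quantity is
$$\vartheta=\frac{\tau}{\sigma_r}\Big(2\max_t\|\mathbf e(t)\|_2+\|K\|_{L_2([0,\tau]^2)}\Big).$$

**Theorem 3.3.**

1. *A best approximation exists.*
2. *Every local minimizer of $\|h-g\|$ on $\Sigma_r$ has order exactly $r$ and is an interpolant.*
3. *Conversely, every interpolant $h_r$ satisfies*
$$\|h-g\|^2\ge\|h-h_r\|^2+(1-\vartheta)\|g-h_r\|^2\qquad\text{for all }g\in\Sigma_r.\tag{3.4}$$
*In particular, if $\vartheta<1$, then $h_r$ is the unique best approximation.*

The proof of part 3 converts the interpolation conditions into a Lagrange multiplier for the rank constraint on $\Gamma_g$.

**Lemma 3.4.** *Let $h_r$ be an interpolant, and define*
$$(Yv)(x)=2\mathbf e(2x)v(x)+\int_0^\tau K(x,y)v(y)\,dy.$$
*Then $\Gamma_{h_r}^*Y=0$, $Y\Gamma_{h_r}^*=0$, and $\operatorname{tr}(Y^*\Gamma_g)=\langle\mathbf e,g\rangle$ for every $g\in\Sigma_r$.*

*Proof.* The functions $\alpha$ and $\beta$ vanish at $\tau$. By the first two conditions in (3.2), they also vanish at $0$. Hence $\Psi$ vanishes on the boundary of $[0,\tau]^2$.

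Splitting the inner integral at $y=t/2$ shows that the third integral in (3.2) equals $M-\int_0^\tau\alpha R^\top$. Thus $\int_0^\tau\alpha R^\top=M$. Since $\int O^\top U=\int VR^\top=I$, it follows that
$$\int_0^\tau O(x)^\top\Psi\,dx=\alpha(y),\qquad\int_0^\tau\Psi R(y)^\top dy=\beta(x).$$
Integrating by parts and then differentiating the definitions of $\alpha$ and $\beta$ gives
$$\int_0^\tau O(x)^\top K\,dx=-A_r^\top\alpha-\alpha'=-2O(y)^\top\mathbf e(2y),$$
$$\int_0^\tau KR(y)^\top dy=\beta'+\beta A_r^\top=-2\mathbf e(2x)R(x)^\top .$$
The kernel of $\Gamma_{h_r}$ is $O(x)R(y)$, so these are the first two assertions.

The multiplication part of $Y$ contributes $\int_0^\tau2\operatorname{tr}\big(\mathbf e(2x)^\top g(2x)\big)dx=\langle\mathbf e,g\rangle$ to the trace. The part with kernel $K$ contributes zero, by integration by parts and $(\partial_x-\partial_y)g(x+y)=0$. ∎

**Proof of Theorem 3.3.** *Part 1.* Take a minimizing sequence $g_j$ that converges weakly to some $g$. Let $D=d/dt$. Each $g_j$ satisfies $q_j(D)g_j=0$ for a polynomial $q_j$ of degree at most $r$ whose coefficient vector has unit length. Along a subsequence, $q_j\to q\ne0$, and $q(D)g=0$ in the sense of distributions. So $g$ is an impulse response of finite order.

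The operators $\Gamma_{g_j}$ converge weakly to $\Gamma_g$, so $\operatorname{rank}\Gamma_g\le r$ and $g\in\Sigma_r$. Weak lower semicontinuity of the norm shows that $g$ is a best approximation.

*Part 2.* If a local minimizer had order less than $r$, we could add to it any small real term $e^{\lambda t}uv^\top$. This forces $u^\top\Delta(-\lambda)v=0$ for all real $\lambda,u,v$. Then $\mathbf e=0$, contradicting $h\notin\Sigma_r$.

At order $r$, the residual is orthogonal to each first variation
$$\delta C\,R(t)+O(t)\,\delta B+\int_0^tO(t-y)\,\delta A\,R(y)\,dy .$$
This is (3.2).

*Part 3.* Let $X_0=\Gamma_{h_r}$ and $X=\Gamma_g$. Let $P_1$ be the orthogonal projector onto the sum of their ranges, and $P_2$ the one onto the sum of the ranges of their adjoints. Put $\tilde Y=P_1YP_2$ and $c=\sigma_r/\|Y\|$.

By Lemma 3.4, the nonzero singular values of $X_0+c\tilde Y$ are those of $X_0$ together with those of $c\tilde Y$. The latter are at most $\sigma_r$. By the Eckart–Young theorem, $X_0$ is therefore a best approximation of $X_0+c\tilde Y$ of rank at most $r$. Hence
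$$\|c\tilde Y\|_{HS}^2\le\|c\tilde Y-(X-X_0)\|_{HS}^2.$$
Expanding this inequality and using Lemma 3.4 and (3.3), we get
$$2\langle\mathbf e,g-h_r\rangle\le c^{-1}\|X-X_0\|_{HS}^2\le\vartheta\|g-h_r\|^2 .$$
Substituting into $\|h-g\|^2=\varepsilon^2-2\langle\mathbf e,g-h_r\rangle+\|g-h_r\|^2$ proves (3.4). ∎

### 3.3 Implications

The kernel $K$ is linear in $\mathbf e$. Hence $\vartheta\le\kappa\max_t\|\mathbf e(t)\|_2$, where $\kappa$ depends only on the reduced model and $t_f$. An interpolant with maximal error below $1/\kappa$ is thus better than every other model in $\Sigma_r$, including those with unstable, repeated or arbitrarily large poles.

**Remark 3.5.** Parts 1 and 2 extend known arguments. Scalar existence is classical [11,12], the exact-order argument is standard on the infinite horizon (see [6]), and (3.2) is a form of the gradient conditions in [3]. Certifying a rank-constrained optimum through a multiplier and the Eckart–Young theorem is also a known idea for matrices [13]. The contribution here is the construction of the multiplier from the finite-horizon interpolation conditions, and with it (3.4).

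## 4 The Single-input/Single-output Case

In this section $p$ denotes a polynomial. For a real monic polynomial $Q$ of degree $N$, let $\mathcal V_Q=\ker Q(-D)$. This space depends smoothly on the coefficients of $Q$, and $\Sigma_r$ is the union of the spaces $\mathcal V_p$ with $\deg p=r$.

Let $\mathcal F_N$ consist of the functions in $C^N[0,t_f]$ whose derivatives of orders $0,\dots,N-1$ vanish at both endpoints. For continuous $u$,
$$u\perp\mathcal V_Q\iff\hat u/Q\text{ is entire}\iff u=Q(D)f\text{ for some }f\in\mathcal F_N.\tag{4.1}$$
For the last equivalence, solve $Q(D)f=u$ with zero initial data and integrate by parts. If $f\in\mathcal F_N$ and $\deg P\le N$, then $P(D)f$ has transform $P\hat f$.

Put $q(s)=\det(sI+A_r)$. Its zeros $s_k=-\lambda_k$ are the interpolation points. By minimality, $1/q$ is a linear combination of the entries of $SC_r^\top$, and also of those of $B_r^\top S$. So $h_r$ is an interpolant exactly when $\Delta/q^2$ is entire. In that case
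$$\mathbf e=q(D)^2f,\qquad f\in\mathcal F_{2r},\qquad\Delta=q^2F,\qquad F=\hat f .\tag{4.2}$$

### 4.1 A test based on second derivatives

Let $h_r=\sum_{k=1}^r\phi_ke^{-s_kt}$ be an interpolant with distinct, possibly complex, $s_k$. Define
$$d_k=\tfrac12\phi_k\Delta''(s_k),\qquad\mathbf e_k(t)=\int_0^t(t-y)e^{s_k(t-y)}\mathbf e(y)\,dy .$$
By (4.2), $\hat{\mathbf e}_k=\Delta/(s-s_k)^2$.

**Theorem 4.1.** *If all $d_k\ne0$ and*
$$\gamma^2:=\sum_{k=1}^r\frac{\varepsilon\,\|\mathbf e_k\|}{|d_k|}<\frac14,$$
*then $h_r$ is the unique best approximation.*

*Proof.* On the line $s=i\omega$, use the probability measure $|\Delta(i\omega)|^2d\omega/(2\pi\varepsilon^2)$. Denote its mean by $\mathbb E$ and its $L_j$ norms by $|\cdot|_j$. Put
$$\eta_k=|(s-s_k)^{-1}|_4,\qquad\mu_k=\varepsilon^2/|d_k|.$$
By Plancherel's theorem, $\eta_k^2=\|\mathbf e_k\|/\varepsilon$. Therefore $\gamma^2=\sum_k\mu_k\eta_k^2$.

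Let $g\in\mathcal V_p$ with $\deg p=r$. If $p=q$, then $\|h-g\|^2=\varepsilon^2+\|g-h_r\|^2$. Otherwise write $p/q=1+\zeta$, and define
$$\zeta=\sum_k\frac{c_k}{s-s_k},\qquad\tilde c_k=\bar c_k\frac{|d_k|}{d_k},\qquad\tilde\zeta=\sum_k\frac{\tilde c_k}{s-s_k},\qquad\nu=\sum_k\frac{|c_k|^2}{\mu_k}>0 .$$
The polynomial $\tilde p=q(1+\tilde\zeta)$ is real. The function $w=p(D)\tilde p(D)f$ is orthogonal to $g$ by (4.1), and $\hat w=Z\Delta$ with $Z=(1+\zeta)(1+\tilde\zeta)$. Since $\Delta$ has a double zero at each $s_k$,
$$\langle h_r,w\rangle=\sum_k\phi_k\hat w(s_k)=\sum_kd_kc_k\tilde c_k=\varepsilon^2\nu.$$
Also $\langle\mathbf e,w\rangle=\varepsilon^2\operatorname{Re}\mathbb EZ$ and $\|w\|=\varepsilon|Z|_2$. The Cauchy–Schwarz inequality gives
$$\|h-g\|\ge\varepsilon\,\frac{\nu+\operatorname{Re}\mathbb EZ}{|Z|_2}.\tag{4.3}$$

Let $\zeta_\pm=(\zeta\pm\tilde\zeta)/2$, with coefficients $c_k^\pm$. Then $Z=(1+\zeta_+)^2-\zeta_-^2$. We use the standard smoothness inequality
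$$|1+\zeta_+|_4^2\le1+2\operatorname{Re}\mathbb E\zeta_++3|\zeta_+|_4^2 .$$
It holds because, by Hölder's inequality, the function $x\mapsto|1+x\zeta_+|_4^2$ has second derivative at most $6|\zeta_+|_4^2$. It yields
$$|Z|_2-\operatorname{Re}\mathbb EZ\le4|\zeta_+|_4^2+2|\zeta_-|_4^2 .$$
Next,
$$|\zeta_\pm|_4^2\le\Big(\sum_k|c_k^\pm|\eta_k\Big)^2\le\gamma^2\sum_k\frac{|c_k^\pm|^2}{\mu_k},\qquad|c_k^+|^2+|c_k^-|^2=|c_k|^2 .$$
Hence $|Z|_2-\operatorname{Re}\mathbb EZ\le4\gamma^2\nu<\nu$, and (4.3) gives $\|h-g\|>\varepsilon$. ∎

### 4.2 Relaxation systems

A *relaxation system* has $A=A^\top\preceq0$ and $C=B^\top$. Equivalently,
$$h(t)=\sum_{j=1}^n\psi_je^{-x_jt},\qquad\psi_j>0,\qquad0\le a=x_1<\dots<x_n=b.\tag{4.4}$$
We assume $n>r$. Competing models still range over all of $\Sigma_r$.

**Theorem 4.2.** *Let $h$ be given by (4.4).*

1. *For every $t_f>0$, every best approximation has $r$ simple poles in $(-b,-a)$ and positive residues.*
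2. *Suppose that*
$$b-a\le\frac23\max\Big\{a,\ \frac{2r-1}{t_f}\Big\}.\tag{4.5}$$
*Then exactly one interpolant has only real poles, and it is the unique best approximation.*
3. *For every $r\ge1$ and $t_f>0$, there is a relaxation system of order $r+1$ with $t_fb<2048\,r$ that has at least two best approximations.*

We need three lemmas. For a real monic $q$ of degree $r$, let
$$\Phi(q)=\operatorname{dist}(h,\mathcal V_{q^2}).$$
By (4.1), the projection of $h$ onto $\mathcal V_{q^2}^\perp$ is $q(D)^2f_q$ for some $f_q\in\mathcal F_{2r}$. For an interpolant with polynomial $q$, this $f_q$ is the function $f$ in (4.2). Doubling the nodes and counting zeros are classical devices in exponential approximation and optimal quadrature [12,14].

**Lemma 4.3.** *If $q$ has only real zeros, then $f_q>0$ on $(0,t_f)$, and hence $\hat f_q>0$ on $\mathbb R$. An interpolant with real poles has $r$ simple poles in $(-b,-a)$ and positive residues.*

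*Proof.* We apply Rolle's theorem to real factors $D-c$, one at a time. Because of the boundary conditions, if $f_q$ has $k$ zeros in $(0,t_f)$, then $q(D)^2f_q$ has at least $2r+k$. Each further factor removes at most one zero.

Now
$$q(-D)^2q(D)^2f_q=q(-D)^2h=\sum_j\psi_jq(x_j)^2e^{-x_jt}>0,$$
so $k=0$. The inner product of $f_q$ with this positive function is $\Phi(q)^2>0$. Thus $f_q>0$.

For an interpolant, $\mathbf e=q(D)^2f_q$ has at least $2r$ zeros. Therefore
$$q(-D)\mathbf e=\sum_j\psi_jq(x_j)e^{-x_jt}$$
has at least $r$ zeros, and it is not identically zero. By Descartes' rule for exponential sums, the sequence $q(x_j)$ changes sign at least $r$ times. So $q$ has $r$ simple zeros in $(a,b)$.

With $q_k=q/(s-s_k)$, the function
$$q_k(-D)^2\mathbf e=\sum_j\psi_jq_k(x_j)^2e^{-x_jt}-\phi_kq_k(s_k)^2e^{-s_kt}$$
has at least two zeros. This forces $\phi_k>0$. ∎

**Lemma 4.4.** *The function $\Phi$ attains its minimum, which equals $\operatorname{dist}(h,\Sigma_r)$. Its minimizers have only real zeros, and they are exactly the polynomials $\det(sI+A_r)$ of the best approximations.*

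*Proof.* Given $q$, replace each zero $z$ by $\min(b,\max(a,|z|))$, and call the resulting polynomial $\tilde q$. Let $c=\prod_z\max(1,|z|/b)$. We claim that
$$|q(x)|\ge c|\tilde q(x)|\quad(a\le x\le b),\qquad|q(i\omega)|\le c|\tilde q(i\omega)|\quad(\omega\in\mathbb R).\tag{4.6}$$
We check this in stages.

* Replacing $z$ by $|z|$ is covered by $|x-z|\ge\big|x-|z|\big|$ and $|q(i\omega)|^2=\prod_z|\omega^2+z^2|\le\prod_z(\omega^2+|z|^2)$.
* Raising $|z|$ to $a$ decreases $\big|x-|z|\big|$ and increases $\omega^2+|z|^2$.
* If $|z|>b$, then $|z|-x\ge\frac{|z|}b(b-x)$ and $\omega^2+|z|^2\le\frac{|z|^2}{b^2}(\omega^2+b^2)$.

Test $h$ against $q(D)^2f_{\tilde q}$, which is orthogonal to $\mathcal V_{q^2}$. By Lemma 4.3, (4.6) and Plancherel's theorem,
$$\Phi(q)\ge\frac{\sum_j\psi_jq(x_j)^2\hat f_{\tilde q}(x_j)}{\|q(D)^2f_{\tilde q}\|}\ge\frac{\sum_j\psi_j\tilde q(x_j)^2\hat f_{\tilde q}(x_j)}{\|\tilde q(D)^2f_{\tilde q}\|}=\Phi(\tilde q).$$
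If $q$ has a nonreal zero, then it has at most $r-2$ real zeros. So $q(x_j)\neq0$ for some $x_j>0$. At that point the first inequality in (4.6) is strict, and hence $\Phi(q)>\Phi(\tilde q)$. By compactness of $[a,b]^r$, the minimum is attained, and every minimizer has only real zeros.

Let $q$ be a minimizer, and put $f=f_q$ and $v=h-q(D)^2f\in\mathcal V_{q^2}$. For every real monic $p$ of degree $r$,
$$\Phi(p)^2\ge2\langle h,p(D)^2f\rangle-\|p(D)^2f\|^2,$$
with equality at $p=q$. Both sides are smooth in $p$, so the right side is stationary at $q$. This means
$$\langle q(-D)v,\ u(D)f\rangle=0\qquad\text{for all polynomials $u$ with }\deg u<r.$$
Since $q(-D)v\in\mathcal V_q$, this pairing is a linear combination of the Hermite data of $u\hat f$ at the zeros of $q$. Those data are arbitrary, because $\hat f>0$ on $\mathbb R$. Hence $q(-D)v=0$, that is, $v\in\mathcal V_q\subset\Sigma_r$.

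Every $g\in\mathcal V_p$ satisfies $\|h-g\|\ge\Phi(p)\ge\Phi(q)=\|h-v\|$. So $v$ is a best approximation, and the polynomial of any best approximation minimizes $\Phi$. By Theorem 3.3, $v$ has order exactly $r$, so its polynomial is $q$. ∎

The next lemma is the source of the factor $r/t_f$. Its proof compares the group delay of an all-pass filter with the length of the horizon.

**Lemma 4.5.** *Assume (4.5), and let $h_r$ be an interpolant with real poles. Put $N=2r-1$ and $\eta=1/\max\{a,N/t_f\}$. Then $\eta_k\le\eta$ for every $k$.*

*Proof.* If $a\ge N/t_f$, the claim follows from $|i\omega-s_k|\ge a$. Otherwise (4.5) gives $b-a\le N/t_f$. Put $X=\max(b,N/t_f)$, so that $0\le X-N/t_f\le a$.

The functions $u_\pm=(D\pm X)^Nf$ have transforms $(s\pm X)^NF$, and therefore equal norms. The transform of $tu_\pm$ is $-\hat u_\pm'$. Plancherel's theorem gives
$$\frac{2NX}{2\pi}\int(\omega^2+X^2)^{N-1}|F|^2d\omega=\int_0^{t_f}t\,(u_-^2-u_+^2)\,dt\le\frac{t_f}{2\pi}\int(\omega^2+X^2)^N|F|^2d\omega .$$
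So the mean of $\omega^2$ under the normalized weight $(\omega^2+X^2)^{N-1}|F|^2$ is at least
$$\frac{2NX}{t_f}-X^2=\frac{N^2}{t_f^2}-\Big(X-\frac N{t_f}\Big)^2\ge\frac{N^2}{t_f^2}-a^2 .$$
Let $\mathbb E_k$ be the mean under the normalized weight $\prod_{j\ne k}(\omega^2+s_j^2)^2|F|^2$. Since $0<s_j\le X$, the ratio of this weight to the previous one is nondecreasing in $|\omega|$. By Chebyshev's integral inequality, $\mathbb E_k\omega^2$ obeys the same lower bound. Finally,
$$\eta_k^{-4}=\mathbb E_k\big[(\omega^2+s_k^2)^2\big]\ge(\mathbb E_k\omega^2+a^2)^2\ge(N/t_f)^4.\qquad∎$$

**Proof of Theorem 4.2.** *Part 1.* By Theorem 3.3 and Lemma 4.4, a best approximation is an interpolant with real poles. Now apply Lemma 4.3.

*Part 2.* An interpolant with real poles exists by Theorem 3.3 and part 1. It suffices to show that every such interpolant passes the test of Theorem 4.1.

Lemma 4.3 gives $d_k=\phi_kq'(s_k)^2F(s_k)>0$. Put $\mu=\sum_k\mu_k$ and $\theta_k=\mu_k/\mu$. By Lemma 4.5, $\gamma^2\le\mu\eta^2$. To bound $\mu$, define
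$$W=\sum_k\frac{\theta_k}{s-s_k},\qquad c_a=\sum_k\theta_k(s_k-a),\qquad c_b=\sum_k\theta_k(b-s_k).$$
Let $w$ be the function with transform
$$\hat w=(s-a)(b-s)W^2\Delta=(s-a)(b-s)(qW)^2F.$$
It exists because the polynomial multiplying $F$ has degree $2r$. Since $\hat w\ge0$ on $[a,b]$, we have $\langle h,w\rangle=\sum_j\psi_j\hat w(x_j)\ge0$.

We evaluate the two parts of $\langle h,w\rangle$. First, $d_k\theta_k=\varepsilon^2/\mu$, so Jensen's inequality gives
$$\langle h_r,w\rangle=\sum_kd_k\theta_k^2(s_k-a)(b-s_k)\le\frac{\varepsilon^2}\mu\,c_ac_b .$$
Second, $(s-a)W=1+\xi_a$ and $(s-b)W=1-\xi_b$, where
$$\xi_a=\sum_k\frac{\theta_k(s_k-a)}{s-s_k},\qquad\xi_b=\sum_k\frac{\theta_k(b-s_k)}{s-s_k}.$$
Put $x=\eta c_a$ and $y=\eta c_b$. Then $|\xi_a|_4\le x$ and $|\xi_b|_4\le y$. Moreover, $\operatorname{Re}\xi_b\le0$ on the imaginary axis. Therefore
$$\langle\mathbf e,w\rangle=-\varepsilon^2\operatorname{Re}\mathbb E\big[(1+\xi_a)(1-\xi_b)\big]\le-\varepsilon^2(1-x-xy).$$
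Adding the two estimates yields $\mu\eta^2(1-x-xy)\le xy$.

By (4.5), $x+y=\eta(b-a)\le2/3$. Hence
$$x+5xy\le\tfrac{13}3x-5x^2\le\tfrac{169}{180}<1.$$
Thus $1-x-xy>4xy$, and $\gamma^2\le\mu\eta^2<1/4$.

*Part 3.* Rescale time so that $t_f=2$. Put
$$L=2r-2,\qquad y_1=2L+1,\qquad y_*=16y_1,\qquad y_2=256y_1.$$
For a real monic $q_0$ of degree $r-1$, let $u_y$ be the normalized projection of $e^{-yt}$ onto $\mathcal V_{q_0^2}^\perp$. We first show that, for $q_0=s^{r-1}$,
$$\langle u_{y_1},u_{y_2}\rangle>0,\qquad|\langle u_{y_i},u_{y_*}\rangle|<\tfrac12\quad(i=1,2).\tag{4.7}$$

Let $P_j$ be the Legendre polynomials. For $y>0$, put $I_j(y)=\int_{-1}^1P_j(t)e^{yt}dt$ and $I_{-1}(y)=2\cosh(y)/y$. Rodrigues' formula and integration by parts give
$$0<I_j<I_{j-1},\qquad(2j+1)I_j=y\,(I_{j-1}-I_{j+1})\qquad(j\ge0).$$
The recurrence makes the following sum telescope:
$$\sum_{j\ge L}(2j+1)I_j(x)I_j(y)=\frac{xy}{x+y}\big(I_{L-1}(x)I_L(y)+I_L(x)I_{L-1}(y)\big).$$
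For $q_0=s^{r-1}$, the space $\mathcal V_{q_0^2}$ consists of the polynomials of degree less than $L$. With $\varrho=I_L/I_{L-1}$, we obtain
$$\langle u_x,u_y\rangle=\frac{\sqrt{xy}}{x+y}\cdot\frac{\varrho(x)+\varrho(y)}{\sqrt{\varrho(x)\varrho(y)}}>0 .$$
For $y\ge2L+1$, the recurrence gives $1/2<\varrho(y)<1$. When $x/y=16$, the inner product is therefore at most $\frac4{17}\cdot\frac3{\sqrt2}<\frac12$. This proves (4.7).

By continuity, (4.7) also holds for some $q_0$ with distinct zeros $z_1,\dots,z_{r-1}\in(0,1)$. Fix this $q_0$, and put $h_0=\sum_je^{-z_jt}$.

For $\theta\in[0,1]$, let $k_\theta$ be the nonnegative combination of $e^{-y_1t}$ and $e^{-y_2t}$ whose projection onto $\mathcal V_{q_0^2}^\perp$ is $w_\theta=(1-\theta)u_{y_1}+\theta u_{y_2}$. Put
$$\delta_\theta(y)^2=\operatorname{dist}(k_\theta,\mathcal V_{q_0^2(s-y)})^2=\|w_\theta\|^2-\langle w_\theta,u_y\rangle^2 .$$
By (4.7), $\max_i\langle w_\theta,u_{y_i}\rangle\ge\frac12>|\langle w_\theta,u_{y_*}\rangle|$. Hence
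$$\min_i\delta_\theta(y_i)<\delta_\theta(y_*)\qquad\text{for all }\theta\in[0,1].\tag{4.8}$$

Consider $h=Jh_0+k_\theta$ with $J>0$ and $0<\theta<1$. This is a relaxation system of order $r+1$ with $t_fb=512(4r-3)<2048r$. Suppose that all of these systems have unique best approximations.

Fix $J$. By Lemma 4.4 and part 1, $\Phi$ has a unique minimizer for each $\theta\in(0,1)$, with zeros in $[0,y_2]$. At $\theta=0$ and $\theta=1$, the unique minimizers are $q_0(s-y_1)$ and $q_0(s-y_2)$, where $\Phi=0$. By compactness, the minimizer is continuous in $\theta\in[0,1]$. So at some $\theta_J\in(0,1)$, the minimizer $q_J$ has largest zero $y_*$.

Since $h_0\in\mathcal V_{q_0}$, Lemma 4.4 gives
$$\operatorname{dist}(k_{\theta_J},\mathcal V_{q_0q_J})\le\operatorname{dist}(h,\mathcal V_{q_J})=\min\Phi\le\min_i\delta_{\theta_J}(y_i).\tag{4.9}$$
Let $J\to\infty$ along a subsequence on which $\theta_J\to\theta$ and $q_J\to q_\infty$. The bound (4.9) forces $\operatorname{dist}(h_0,\mathcal V_{q_J})\to0$. Hence $q_0$ divides $q_\infty$, and so $q_\infty=q_0(s-y_*)$. The limit of (4.9) now contradicts (4.8). ∎

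**Remark 4.6.** Infinite-horizon counterparts of part 1 are known for completely monotone and Stieltjes functions [8,14], and [8] is the closest precedent for part 2. Examples of nonunique least-squares exponential fits appear in [15]. To our knowledge, neither the exclusion of complex poles on an arbitrary finite horizon nor a uniqueness threshold linear in $r$ has been proved before.

### 4.3 Numerical considerations

The quantities $\vartheta$ and $\gamma$ are explicit in $h$ and one computed interpolant. They can therefore be evaluated after running the algorithms of [1] or [3], without locating any other stationary point.

For relaxation systems, Theorem 4.2 shows that the search may be restricted to real poles in $(-b,-a)$ on any horizon. Under (4.5), any order-$r$ stationary point found there is the global optimum. For a fixed system and horizon, (4.5) holds for all $r<n$ with $r\ge\frac34t_f(b-a)+\frac12$.

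The following example can be checked by hand. Let $t_f=r=1$ and $h=1+\theta(6t^2-6t+1)$ with $\theta\ne0$. Then $h_r=1$ is an interpolant for every $\theta$, and
$$\varepsilon=\frac{|\theta|}{\sqrt5},\qquad\Delta''(0)=\frac\theta{30},\qquad\mathbf e_1=\frac\theta2t^2(1-t)^2,\qquad\gamma^2=\sqrt{2/7}\,|\theta| .$$
Theorem 4.1 certifies global optimality for $|\theta|<\sqrt{14}/8\approx0.468$. On the other hand,
$$\frac{\langle h,e^{\lambda t}\rangle^2}{\|e^{\lambda t}\|^2}=1+\Big(\frac\theta{30}-\frac1{12}\Big)\lambda^2+O(\lambda^4).$$
So for $\theta>5/2$ this interpolant is not even a local minimizer, and a converse of Theorem 2.1 must include some additional hypothesis.

## 5 Conclusions and Future Work

The interpolatory $\mathcal H_2(t_f)$ conditions are necessary for any pole structure, and together with an explicit inequality they imply unique global optimality. For SISO relaxation systems, optimal reduction preserves the relaxation structure on every horizon. Interpolation with real poles characterizes the optimum when $t_f(b-a)\le(4r-2)/3$, and uniqueness can fail at a constant multiple of this bound.

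The tests in Theorems 3.3 and 4.1 are sufficient but not necessary, and we have not studied them on large benchmarks. The best constant in (4.5) remains open, as does a MIMO version of Theorem 4.2.
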